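\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{\bf\Large Positive solutions for super-sublinear indefinite elliptic problems:
arbitrary symbolic dynamics and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the bounded positive solutions of
\[
\Delta u+q(x)g(u)=0\quad\text{in }\R^N,\qquad N\ge2,
\]
where $q$ is a periodic sign-changing weight and $g$ is a fixed convex-concave function, superlinear at zero and sublinear at infinity. For every $\Z^N$-subshift of finite type we find an open set of weights for which the set of \emph{all} stable positive solutions, with one periodic solution removed, is topologically conjugate to that subshift. Conversely, no other subshift occurs if the stability is uniform. It follows that stable spatial chaos can exist without stable subharmonics, and that no algorithm decides, given a trigonometric polynomial $q$ with rational coefficients, whether there is more than one stable positive solution. The proof uses potential theory, lower and upper solutions and an encoding of Wang tiles.
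\end{abstract}

\section{Introduction and statement of the main results}\label{s1}

This paper deals with the equation
\begin{equation}\label{eq}
\Delta u+q(x)g(u)=0\quad\text{in }\R^N,
\end{equation}
where the weight $q$ is continuous, $\Z^N$-periodic and changes sign. We assume that $g\in C^1([0,\infty))\cap C^2((0,\infty))$ satisfies, for some $s_1>0$,
\[
g(0)=0,\quad g>0\text{ on }(0,\infty),\quad g''>0\text{ on }(0,s_1),\quad g''<0\text{ on }(s_1,\infty),
\leqno(g_*)
\]
together with
\[
\lim_{s\to0^+}\frac{g'(s)}{s^{p-1}}\in(0,\infty)\quad\text{for some }p>1\text{ with }(N-2)p<N,
\leqno(g_0)
\]
\[
\lim_{s\to\infty}\frac{g(s)}{s}=0.
\leqno(g_\infty)
\]
Examples are $s^p/(1+s^p)$ and, for $N=2$, $\arctan(s^3)$. These conditions imply that $g'$ is bounded and positive on $(0,\infty)$. Since $(sg'-g)'=sg''$, they also give a point $s_0>s_1$ such that $g(s)/s$ has positive derivative on $(0,s_0)$ and negative derivative on $(s_0,\infty)$.

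A guiding question for indefinite problems, going back to \cite{GRLG}, is how the set of positive solutions can be read from the weight. In dimension one a good answer is available when the negative part of the weight is large. With $m$ positive humps there are at least $2^m-1$ positive solutions in the superlinear case (see \cite{GHZ,BBV,FZ}, and \cite{FLS} for another regime). In the super-sublinear case Boscaggin, Feltrin and Zanolin \cite{BFZ} found $3^m-1$ positive periodic solutions, and then subharmonics of all orders. Passing to the limit on the subharmonics, they obtained a semiconjugation of the bounded solutions onto a full shift. Logistic nonlinearities are treated in \cite{BFS}, and superlinear PDEs on bounded domains in \cite{BGH,GG}. Chaotic families of stationary solutions of PDEs were constructed by shadowing in \cite{An} and by topological methods in \cite{ABC}. For lattice equations see \cite{CMV,HSV}.

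In the results on indefinite problems just recalled, the humps behave independently of each other. Our aim is to determine which symbolic dynamics equation \eqref{eq} can have when they do not, and to describe all the stable solutions rather than a subfamily.

We need some terminology. A \emph{solution} is a bounded non-negative weak solution. It is either zero or positive. It is \emph{stable} if
\[
\int_{\R^N}|\nabla\psi|^2-q\,g'(u)\psi^2\ge0\quad\text{for all }\psi\in H^1(\R^N).
\]
A family of solutions is \emph{uniformly stable} if there is $C$ such that each member $u$ admits a function $\varphi$ with $0<\varphi\le C$ and $-\Delta\varphi-qg'(u)\varphi\ge1$. Such solutions are stable, and they are exponentially stable in $L^\infty$ for the associated parabolic equation (Remark~\ref{r:par}). Sets of solutions carry the topology of locally uniform convergence, and $\Z^N$ acts on them by translations. A \emph{subshift} is a closed shift-invariant set $\Sigma\subseteq\mathcal A^{\Z^N}$, with $\mathcal A$ finite. It is \emph{of finite type} if it is defined by forbidding finitely many finite patterns.

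\begin{theorem}\label{main}
Let $N\ge2$, let $g$ satisfy $(g_*)$, $(g_0)$, $(g_\infty)$, and fix $0<r<s_0<R$. For every $\Z^N$-subshift of finite type $\Sigma$, possibly empty, there is a non-empty open set $\mathcal U\subseteq C(\R^N/\Z^N)$ of sign-changing weights such that the following holds for each $q\in\mathcal U$.
\begin{itemize}
\item[$(i)$] No solution has $\|u\|_\infty\in\{r,R\}$. The only stable solution with $\|u\|_\infty<r$ is $u\equiv0$. There is exactly one solution $u^*$ with $\|u^*\|_\infty>R$, and it is periodic and stable.
\item[$(ii)$] The set $Y$ of all solutions with $r<\|u\|_\infty<R$ is compact, and there is a continuous surjection $\pi\colon Y\to\Sigma$ which commutes with translations.
\item[$(iii)$] Each fibre of $\pi$ contains exactly one stable solution. Hence the stable positive solutions different from $u^*$ form a compact set which $\pi$ conjugates to $\Sigma$. The stable positive solutions are uniformly stable.
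\end{itemize}
\end{theorem}

The finite type condition cannot be relaxed.

\begin{theorem}\label{converse}
Let $g$ be as above and $q\in C(\R^N/\Z^N)$. If the set of stable positive solutions of \eqref{eq} is uniformly stable and conjugate to a subshift, then this subshift is of finite type.
\end{theorem}

So a subshift, together with one isolated fixed point, is the set of stable positive solutions of a uniformly stable problem \emph{if and only if} it is of finite type. For $N\ge2$ these subshifts are far more complicated than for $N=1$, and equation \eqref{eq} inherits their complexity. For instance, $Y$ may have positive entropy and contain no periodic solution at all, so its elements cannot be approximated by subharmonics as in \cite{BFZ}. Moreover, there is no general rule for counting solutions from the weight.

\begin{theorem}\label{undec}
Fix $N,g,r,R$ as in Theorem~\ref{main}. No algorithm decides, given a $\Z^N$-periodic trigonometric polynomial $q$ with rational coefficients, whether \eqref{eq} has at least two stable positive solutions. The same is true for the existence of a solution with $r<\|u\|_\infty<R$.
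\end{theorem}

This applies, for example, to $\Delta u+q(x)u^2/(1+u^2)=0$ in the plane.

\begin{remark}
The weights of Theorem~\ref{main} are built for the purpose, and the unstable solutions are coded but not counted. Our hypotheses on $g$ are stronger than those of \cite{BFZ}, and the construction does not cover $N=1$.
\end{remark}

We take from \cite{BFZ} the splitting $q=a^+-\mu a^-$, the role of $\mu\to\infty$ as a Dirichlet condition, and the coding of solutions by their size on each hump. The use of Wang tiles to prove undecidability goes back to Berger and Robinson \cite{Be,Ro}; see \cite{CPW} for an application in mathematical physics. Computation has been embedded by other methods in potential well dynamics \cite{Tao} and in steady Euler flows \cite{CMPP}. The difficulty specific to \eqref{eq} is that it is scalar and obeys a comparison principle, so activating one hump can only help the others. Rules that \emph{forbid} a pattern must be produced indirectly.

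The paper is organized as follows. Section~\ref{s2} collects the comparison tools. In Section~\ref{s3} we describe a discrete model and define the weight. Section~\ref{s4} contains the estimates that prove Theorem~\ref{main}. Theorem~\ref{converse} is proved in Section~\ref{s5}. Section~\ref{s6} deals with subharmonics, entropy and Theorem~\ref{undec}. The discrete model is constructed in the appendix.

\section{Abstract setting}\label{s2}

\subsection{Comparison and shadowing}

We use freely the following standard facts. Bounded families of solutions, for bounded families of weights, are relatively compact in $C^1_{\rm loc}$ and satisfy a uniform Harnack inequality. Stability is preserved under locally uniform limits. Between an ordered pair of bounded weak lower and upper solutions on $\R^N$ there is a solution, by monotone iteration with $(-\Delta+k)^{-1}$.

A bounded function $V$ is called \emph{$C$-coercive} if there is $\varphi$ with $0<\varphi\le C$ and $-\Delta\varphi-V\varphi\ge1$ weakly. Testing with $\psi^2/\varphi$ shows that $u$ is stable if $qg'(u)$ is coercive.

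\begin{lemma}\label{l:mp}
If $V$ is coercive, then $\inf\varphi>0$, and $w=0$ is the only bounded solution of $-\Delta w=Vw$.
\end{lemma}

\begin{proof}
Let $k=1+\|V\|_\infty$. If $z\ge0$ is bounded and $-\Delta z-Vz\ge t>0$, then $-\Delta z+kz\ge t$, so $z\ge t/k$. In particular $\varphi\ge1/k$. Let $t\ge0$ be the least number with $t\varphi\ge w$. If $t>0$, then $z=t\varphi-w\ge t/k$, which contradicts minimality. So $w\le0$, and likewise $-w\le0$.
\end{proof}

The next statement is an elementary version of the shadowing lemma of \cite{An}.

\begin{lemma}\label{l:sh}
For each $M\ge1$ there is $t_0>0$ with the following property. Let $|q|\le M$, $1/M\le v\le M$ and $0<\varphi\le M$, and suppose that
\[
-\Delta\varphi-qg'(v)\varphi\ge\tfrac12,\qquad|\Delta v+qg(v)|\le\delta\le t_0/(4M).
\]
Then \eqref{eq} has exactly one solution with $\|u-v\|_\infty\le t_0$. It is positive, $\|u-v\|_\infty\le4M\delta$, and $qg'(u)$ is $4M$-coercive.
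\end{lemma}

\begin{proof}
Take $t_0<1/M$ so that $g'$ varies by at most $1/(4M^2)$ on subintervals of $[0,M+1]$ of length $t_0$. If $\xi(x)$ is an average of values of $g'$ on $[v(x)-t_0,v(x)+t_0]$, then $-\Delta\varphi-q\xi\varphi\ge1/4$. Hence $v\mp4\delta\varphi$ are a lower and an upper solution. Coercivity follows, and Lemma~\ref{l:mp} gives uniqueness.
\end{proof}

\begin{remark}\label{r:par}
If $qg'(u)$ is $C$-coercive and $\inf u>0$, the same computation shows that $u\pm\delta e^{-t/(2C)}\varphi$ are upper and lower solutions of $\partial_tw=\Delta w+qg(w)$ for small $\delta$. This gives exponential stability in $L^\infty$.
\end{remark}

\subsection{A perforated medium}\label{s2.2}

Let $W$ be the union of the closed balls of radius $1/4$ centred at the points of $\Z^N+(\frac12,\dots,\frac12)$. We call these balls \emph{holes}, and set $\Omega=\R^N\setminus W$. Fix a smooth $\Z^N$-periodic function $a^-\ge0$ which is positive exactly in the interior of $W$.

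Every ball of radius $2N$ contains a hole. So the harmonic measure of $\partial\Omega$ in $\Omega\cap B(x,4N)$, seen from $x$, is bounded below uniformly in $x$. By iteration, the maximum principle holds for bounded functions on every open subset of $\Omega$, and the Dirichlet Green function $G$ of $\Omega$ satisfies
\begin{equation}\label{decay}
0<G(x,y)\le Ce^{-\alpha_0|x-y|}\quad\text{for }|x-y|\ge1,
\end{equation}
with $\alpha_0>0$. We write $G(x,y)=\Gamma(|x-y|)+G_0(x,y)$, where $\Gamma$ is the fundamental solution and $G_0$ is smooth in $\Omega\times\Omega$.

\begin{lemma}\label{l:ap}
For each $A>0$ there are $\mu_0$ and $0<M_1<M_0$ such that, if $\mu>\mu_0$ and $q=f-\mu a^-$ with $|f|\le A$, every positive solution satisfies $M_1\le\|u\|_\infty\le M_0$.
\end{lemma}

\begin{proof}
Let $M=\|u\|_\infty$ and $v=M-u\ge0$, so that $\Delta v\le Ag(M)$. Choose $x_0$ with $v(x_0)\le g(M)$. The mean value inequality gives $\int_{B(x_0,4N)}v\le Cg(M)$. Testing the equation with a cut-off function we get
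\[
\mu\int_{B(x_0,2N)}a^-g(u)\le Cg(M),
\]
with $C$ independent of $\mu$. Suppose that $g(M)/M$ is smaller than a suitable constant, also independent of $\mu$. By Chebyshev's inequality, $u\ge M/2$ on a set carrying half of the $a^-$-mass of a hole in $B(x_0,2N)$. Then $\mu g(M/2)\le Cg(M)$. But $g(M)/g(M/2)$ is bounded on $(0,\infty)$, so this is impossible for large $\mu$. Thus $g(M)/M$ is bounded below, and $(g_0)$, $(g_\infty)$ give the conclusion.
\end{proof}

\begin{lemma}\label{l:wall}
For each $M>0$ there is $\omega=\omega(\mu)$, tending to $0$ as $\mu\to\infty$, with the following property. If $0\le w\le M$ solves $\Delta w=\mu a^-g(w)$ in the balls of radius $1/3$ concentric with the holes, then $w\le\omega$ on $W$.
\end{lemma}

\begin{proof}
Testing with a cut-off function gives $\mu\int a^-g(w)\le CM$ on each hole. So $w\to0$ in $L^1$ of the hole, uniformly with respect to $w$. Since $w$ is subharmonic, it tends to $0$ uniformly on the concentric ball of radius $1/4-\delta$, for each $\delta>0$. Comparison with a radial harmonic function between the radii $1/4-\delta$ and $1/3$ gives $w\le C\delta M$ on the whole hole, for $\mu$ large.
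\end{proof}

\section{Proof of Theorem~\ref{main}: an outline}\label{s3}

\subsection{General strategy}

The positive part of the weight consists of tiny annular humps in $\Omega$, which interact through $G$. They are of two kinds.

A \emph{switch} is a hump slightly too weak to sustain a positive solution by itself. It can always be inactive, meaning $u\approx0$ on it. It can be active, meaning $u\approx s_0$, only if the field produced by the other humps exceeds a threshold. A \emph{fuse} is a very strong hump. It is negligible as long as the field stays below a second threshold. Otherwise it ignites all the other humps and forces $u=u^*$.

Switches therefore impose lower bounds on the field and fuses impose upper bounds. Together they give a periodic system of linear inequalities in the $0$--$1$ states of the switches. We arrange that its non-zero solutions are the tilings by a given set of Wang tiles.

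Fix an integer $m\ge1$. A \emph{tile} is an element of $\mathcal T=\{1,\dots,m\}^{2N}$, that is, a colouring of the faces of the unit cube. A \emph{tiling} is a family $\cS\in\mathcal T^{\Z^N}$ in which adjacent tiles have the same colour on their common face. A \emph{list} is a family $\Lambda=(\Lambda_n)_{n\in\Z^N}$ of subsets of $\mathcal T$, and $\Sigma(\Lambda)$ is the set of tilings with $\cS_n\in\Lambda_n$ for all $n$. Every subshift of finite type is conjugate to $\Sigma(\Lambda)$ for some $m$ and some constant list: take the allowed cubic blocks of a large size as tiles and their overlaps as colours. Non-constant lists are needed only for Theorem~\ref{undec}.

\subsection{The discrete model}

\begin{proposition}\label{p:net}
There are a positive integer $L$, constants $0<\eta<\Theta$, and two $L\Z^N$-periodic locally finite families of distinct points within distance $1/8$ of $\Z^N$:
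\begin{itemize}
\item the \emph{fuses} $x_f$, $f\in\mathcal F$;
\item the \emph{switches} $x_i$, $i\in\mathcal D$, which carry periodic positive numbers $c_i,\theta_i$ and include one switch $i(n,t)$, with $x_{i(n,t)}=Ln+x_{i(0,t)}\in B(Ln,1/8)$, for each $n\in\Z^N$ and $t\in\mathcal T$;
\end{itemize}
with the following property. For a \emph{state} $\sigma\in\{0,1\}^{\mathcal D}$ and $k\in\mathcal D\cup\mathcal F$ put
\[
H_k(\sigma)=\sum_{j\in\mathcal D\setminus\{k\}}G(x_k,x_j)\,c_j\sigma_j.
\]
Call $\sigma$ \emph{admissible} if $H_f(\sigma)\le\Theta+\eta$ for every fuse and $H_i(\sigma)\ge\theta_i-\eta$ whenever $\sigma_i=1$. If $\sigma\ne0$ is admissible, then for each $n$ there is exactly one tile $\cS_n$ with $\sigma_{i(n,\cS_n)}=1$, and
\begin{equation}\label{strict}
H_f(\sigma)\le\Theta-\eta\ \text{ for every fuse},\qquad H_i(\sigma)\ge\theta_i+\eta\ \text{ whenever }\sigma_i=1.
\end{equation}
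The map $\sigma\mapsto\cS$ is a bijection from the non-zero admissible states onto the tilings.
\end{proposition}

The proof is in Appendix~\ref{app}. Switches and fuses are both called \emph{sites}, and a switch is \emph{active} if $\sigma_i=1$.

\subsection{The weight}

Multiplying $g$ by a constant only rescales the weight, so we assume $g'(s)\sim ps^{p-1}$ at zero. Put
\[
\lambda_*=s_0/g(s_0),\qquad F(s)=s-\lambda_*g(s).
\]
Then $F\ge0$, and $F$ vanishes only at $0$ and $s_0$. Moreover $F'(0)=1$, $F''(s_0)>0$ and $F(s)/s\to1$ at infinity. Choose $\ell>0$ so that
\[
\max_{y\ge0}\,(y-\ell y^p)=\Theta.
\]
Let $y_1$ be the smaller positive root of $y-\ell y^p=\Theta-\eta/2$, and define $\eta_1\in(0,1/2)$ by $p\ell y_1^{p-1}=1-2\eta_1$.

Given a small radius $\rho_k$, we attach to the site $k$ the annulus
\[
A_k=\{\rho_k'\le|x-x_k|\le\rho_k\},\qquad\rho_k/2\le\rho_k'<\rho_k,\qquad\Gamma(\rho_k')-\Gamma(\rho_k)\le\rho_k,
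\]
a smooth radial probability density $b_k$ which is positive exactly in the interior of $A_k$, and the number
\[
\kappa_k=\bigl(\Gamma(\rho_k)+G_0(x_k,x_k)\bigr)^{-1}.
\]
Note that $\kappa_k\to0$ as $\rho_k\to0$. All these choices are made periodically, and they depend on two small parameters $\rho$ and $\e$:
\begin{itemize}
\item for a fuse, $\rho_f=\rho$, the density $b_f$ does not depend on $\e$, and $\lambda_f=\ell\e^{1-p}$;
\item for a switch, $\rho_i$ is determined by $\kappa_i=c_i\e/s_0$, and $\lambda_i=\lambda_*(1-\theta_i\e/s_0)$.
\end{itemize}
Given a list $\Lambda$, we \emph{erase} each switch $i(n,t)$ with $t\notin\Lambda_n$ by redefining its $\lambda_i$ to be $0$. Finally,
\[
a^+=\sum_k\lambda_k\kappa_kb_k,\qquad q_\Lambda=a^+-\mu a^-.
\]
Let $\delta_0=\frac14\min\{1,r,s_0-r,R-s_0\}$. The core of the proof is the following statement.

\begin{theorem}\label{model}
There are $\rho$, $\e$ and $\mu^*$ such that, for every $\mu>\mu^*$ and every list $\Lambda$, each solution of \eqref{eq} with $q=q_\Lambda$ is of one of three types.
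\begin{itemize}
\item[] \emph{Type 0:} $\|u\|_\infty\le\delta_0$.
\item[] \emph{Type 1:} $\|u\|_\infty\le s_0+\delta_0$, and there is a \emph{code} $\cS\in\Sigma(\Lambda)$ such that $|u-s_0|\le\delta_0$ on $A_{i(n,\cS_n)}$ and $u\le\delta_0$ on $A_{i(n,t)}$ for $t\ne\cS_n$, for all $n$.
\item[] \emph{Type 2:} $u\ge R+1$ on every $A_k$.
\end{itemize}
The only stable solution of type 0 is zero. Each $\cS\in\Sigma(\Lambda)$ is the code of exactly one stable solution $u_\cS$. There is exactly one solution $u^*$ of type 2. The solutions $u_\cS$ and $u^*$ are uniformly stable, with a constant independent of $\Lambda$.
\end{theorem}

\section{Proof of Theorem~\ref{main}: the details}\label{s4}

The parameters are fixed in this order: first $\rho$ small, then $\e$ small depending on $\rho$, then $\mu$ large depending on both. We write $o(1)$ for a quantity that can be made arbitrarily small in this way, uniformly with respect to the site, the list and the solution. Constants $C,c>0$ depend only on $N$, $g$ and the data of Proposition~\ref{p:net}. Constants $C_\rho$ may also depend on $\rho$, and $C_\e$ on $\rho$ and $\e$.

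We apply Lemma~\ref{l:ap} with $A=1+\|a^+\|_\infty$, computed before erasing. All solutions are then bounded independently of $\mu$. By Lemma~\ref{l:wall} they are at most $\omega$ on $W$, and $C_\e\omega=o(\e)$ for any constant $C_\e$.

\subsection{Technical estimates}

For a bounded function $z$ on $A_k$ put
\[
\langle z\rangle=\int b_kz,\qquad K_kz(x)=\kappa_k\int G(x,y)b_k(y)z(y)\,dy,
\]
and extend $K_kz$ by zero to $W$.

\begin{lemma}\label{l:K}
There is $\vartheta\in(0,1)$ such that on $A_k$, for $z\ge0$,
\begin{gather}
K_k1=1+o(\e)\ \text{ for a switch},\qquad K_k1=1+o(1)\ \text{ for a fuse},\label{K1}\\
c\langle z\rangle\le K_kz\le C\|z\|_\infty^{\vartheta}\langle z\rangle^{1-\vartheta}.\label{K2}
\end{gather}
For a fuse, the upper bound also holds with an exponent $\vartheta<1/p$ and a constant $C_\rho$.
\end{lemma}

\begin{proof}
By Newton's theorem, $\int\Gamma(|x-y|)b_k(y)\,dy$ lies between $\Gamma(\rho_k)$ and $\Gamma(\rho_k')$ for $x\in A_k$. So $K_k1=1+O(\kappa_k\rho_k)$, which gives \eqref{K1}. For $x,y\in A_k$ we have
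\[
c\le\kappa_kG(x,y)\le C(\rho_k/|x-y|)^{N-3/2}.
\]
The measure $b_k\,dy$ is an average of uniform measures on spheres with radii in $[\rho_k/2,\rho_k]$. Hence $\langle(\kappa_kG(x,\cdot))^s\rangle\le C$ for a fixed $s>1$ with $s(N-3/2)<N-1$, and H\"older's inequality gives \eqref{K2} with $\vartheta=1/s$. For a fuse, $b_f\le C_\rho$, so any $s$ with $(N-2)s<N$ may be used. By $(g_0)$ we can take $s>p$.
\end{proof}

Suppose that $w\ge0$ is bounded independently of $\mu$ and solves
\[
-\Delta w+\mu a^-g(w)=\sum_k\kappa_kb_kz_k,
\]
with uniformly bounded $z_k\ge0$. For a solution of \eqref{eq}, $z_k=\lambda_kg(u)$. By Lemma~\ref{l:wall} and the maximum principle, $w-\sum_kK_kz_k$ is harmonic in $\Omega$ with values in $[0,\omega]$. We define the \emph{field} $h_k$ and the \emph{charge} $Q_k$ by
\begin{equation}\label{loc}
w=h_k+K_kz_k\ \text{ on }A_k,\qquad Q_k=\kappa_k\langle z_k\rangle.
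\end{equation}
From \eqref{K2}, \eqref{decay} and the positivity of $G$ we get
\begin{equation}\label{Q}
\begin{gathered}
Q_k\le C\kappa_k\min_{A_k}w,\qquad0\le h_k\le\omega+C\sup_jQ_j,\\
h_k\ge cQ_j\quad\text{if }0<|x_j-x_k|\le2NL.
\end{gathered}
\end{equation}
The annuli shrink to their centres and $G$ is continuous off the diagonal. Using \eqref{decay} for the tails, we obtain the implication
\begin{equation}\label{field}
\left.\begin{array}{l}Q_i=\e(c_i\sigma_i+o(1))\text{ for all switches}\\ Q_f=o(\e)\text{ for all fuses}\end{array}\right\}
\Longrightarrow\ h_k=\e\bigl(H_k(\sigma)+o(1)\bigr)\text{ for all }k.
\end{equation}
The same statements hold for the potential $w=\sum_kK_kz_k$.

\subsection{Coding all the solutions}

Let $u$ be a solution, and let $\underline u_k$ and $\overline u_k$ be its minimum and maximum on $A_k$.

\begin{lemma}\label{l:dich}
Either $u$ is of type 2, or $\underline u_f\le C\e$ for every fuse.
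\end{lemma}

\begin{proof}
By \eqref{loc} and \eqref{K1}, $\underline u_f\ge\frac12\ell\e^{1-p}g(\underline u_f)$. In view of $(g_0)$ and the shape of $g(s)/s$, either $\underline u_f\le C\e$ or $\underline u_f\ge T_\e$, where $T_\e\to\infty$ as $\e\to0$. Suppose that the second case occurs for one fuse. Since $u$ is superharmonic in $\Omega$, we have $u\ge\frac12T_\e K_f1$. Hence $u\ge c\kappa_fT_\e\ge R+1$ on all the annuli with $|x_k-x_f|\le2NL$, because $\kappa_f$ was fixed before $\e$. The fuses among these sites are then in the second case too. By induction, $u$ is of type 2.
\end{proof}

\begin{lemma}\label{l:code}
If $u$ is not of type 2, there is an admissible state $\sigma$, vanishing on the erased switches, such that:
\begin{itemize}
\item[$(a)$] $h_k=\e(H_k(\sigma)+o(1))$ for all $k$;
\item[$(b)$] $u\le C\e$ on the inactive switches and $u\le C_\rho\e$ on the fuses;
\item[$(c)$] on an active switch, $|u-s_0|\le C\sqrt\e$, $\ \overline u_i-\underline u_i\le C\e$, and
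\[
F(\underline u_i)\ge\e\bigl(H_i(\sigma)-\theta_i-o(1)\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:dich} and \eqref{Q}, $Q_f\le C\kappa_f\e=o(\e)$. For a switch $i$, choose a fuse $f$ within distance $2NL$. Then $cQ_i\le\underline u_f\le C\e$. Hence $h_k\le C\e$ for all $k$.

\smallskip\noindent\emph{The switches.} Evaluating \eqref{loc} at a maximum point and using $\lambda_i\le\lambda_*$, we find $F(\overline u_i)\le C\e+o(\e)\overline u_i$. So $F(\overline u_i)\le C\e$, and either $\overline u_i\le C\e$ or $|\overline u_i-s_0|\le C\sqrt\e$. Put $\sigma_i=0$ in the first case and $\sigma_i=1$ in the second. An erased switch has $u=h_i$, so it is in the first case. If $\sigma_i=0$, then $Q_i=o(\e)$.

Let $\sigma_i=1$ and put $z=g(\overline u_i)-g(u)\ge0$. On $A_i$,
\[
\overline u_i-u=D+\lambda_iK_iz,\qquad D=\overline u_i-h_i-\lambda_ig(\overline u_i)K_i1,\qquad|D|\le C\e.
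\]
At a maximum point of $u$, the lower bound in \eqref{K2} gives $\langle z\rangle\le C\e$. Since $z\le C(\overline u_i-u)$, the upper bound gives $\|z\|_\infty\le C\e+C\|z\|_\infty^\vartheta\e^{1-\vartheta}$. Hence $\|z\|_\infty\le C\e$ and $\overline u_i-\underline u_i\le C\e$. In particular
\[
Q_i=\kappa_i\lambda_i\langle g(u)\rangle=\e(c_i+o(1)),
\]
and $(a)$ follows from \eqref{field}.

On an active switch, $(\lambda_*-\lambda_i)g(u)=\e(\theta_i+o(1))$. We evaluate \eqref{loc} again at the maximum and minimum points, now using $(a)$:
\[
0\le F(\overline u_i)\le\e\bigl(H_i(\sigma)-\theta_i+o(1)\bigr),\qquad
F(\underline u_i)\ge\e\bigl(H_i(\sigma)-\theta_i-o(1)\bigr).
\]
This proves $(c)$ and the inequality $H_i(\sigma)\ge\theta_i-\eta$.

\smallskip\noindent\emph{The fuses.} Put $y=\underline u_f/\e\le C$. At a minimum point, \eqref{loc} gives
\[
H_f(\sigma)\le y-\ell y^p+o(1)\le\Theta+o(1).
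\]
So $\sigma$ is admissible. Finally, $\langle\lambda_fg(u)\rangle\le C\e$ by \eqref{Q}, and $\lambda_fg(s)\le C\e(s/\e)^p$ for all $s\ge0$. The last assertion of Lemma~\ref{l:K} yields
\[
\overline u_f/\e\le C+C_\rho(\overline u_f/\e)^{p\vartheta}.
\]
Since $p\vartheta<1$, this completes the proof of $(b)$.
\end{proof}

The function $u$ is harmonic in $\Omega$ outside the annuli, so $\|u\|_\infty\le\max\{\omega,\sup_k\overline u_k\}$. By Proposition~\ref{p:net}, $u$ is therefore of type 0 if $\sigma=0$, and of type 1 if $\sigma\ne0$. This proves the trichotomy in Theorem~\ref{model}.

\subsection{The stable solutions}

\begin{lemma}\label{l:conv}
Let $u$ be stable, with $u\le s_1$ on $A_k$. If a constant $s>0$ satisfies $s>h_k+\lambda_kg(s)K_k1$ on $A_k$, then $u\le s$ on $A_k$.
\end{lemma}

\begin{proof}
Let $z=\lambda_k(g(u)-g(s))^+$ and $\psi=K_kz$. Then $\psi\in H^1(\R^N)$, it vanishes on $W$, and $u-s<\psi$ on $A_k$. Where $z>0$, convexity gives $z\le\lambda_kg'(u)(u-s)<\lambda_kg'(u)\psi$. If $z\not\equiv0$, it follows that
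\[
\int|\nabla\psi|^2=\kappa_k\langle z\psi\rangle<\kappa_k\lambda_k\langle g'(u)\psi^2\rangle\le\int qg'(u)\psi^2,
\]
which contradicts stability. So $\psi=0$ and $u<s$.
\end{proof}

\begin{lemma}\label{l:zero}
A stable solution of type 0 is zero.
\end{lemma}

\begin{proof}
Otherwise $h^*=\sup_k\max_{A_k}h_k$ is positive, and $h^*=o(\e)$ by Lemma~\ref{l:code}$(a)$. Then $\lambda_kg(2h^*)=o(1)h^*$ for every site. Lemma~\ref{l:conv} gives $u\le2h^*$ on all the annuli. By \eqref{Q}, $h^*\le\omega+o(1)h^*$. So $\|u\|_\infty\le4\omega<M_1$, which contradicts Lemma~\ref{l:ap}.
\end{proof}

We call a solution of type 1 \emph{regular} if $u\ge s_0$ on the active switches and $u\le\e y_1$ on the fuses. For every solution of type 1, \eqref{strict} and Lemma~\ref{l:code}$(c)$ give $F(\underline u_i)\ge\eta\e/2$ on the active switches, and hence
\begin{equation}\label{gap}
|\underline u_i-s_0|\ge c\sqrt\e.
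\end{equation}

\begin{lemma}\label{l:reg}
A stable solution of type 1 is regular.
\end{lemma}

\begin{proof}
For a fuse, \eqref{strict} and the definition of $y_1$ give
\begin{equation}\label{fuse}
h_f+\lambda_fg(\e y_1)K_f1\le\e\bigl(\Theta-\eta+\ell y_1^p+o(1)\bigr)<\e y_1,
\end{equation}
so Lemma~\ref{l:conv} applies. For an active switch we test stability with $\psi=K_i1$ and obtain $\lambda_i\langle g'(u)\psi^2\rangle\le\langle\psi\rangle$. By \eqref{K1} and Lemma~\ref{l:code}$(c)$, this gives $F'(\underline u_i)\ge-C\e$. Hence $\underline u_i\ge s_0-C\e$, and \eqref{gap} forces $\underline u_i>s_0$.
\end{proof}

\begin{lemma}\label{l:coer}
Let $u,v$ be either two regular solutions with the same code or two solutions of type 2, possibly equal. Put $\xi=\int_0^1g'(u+t(v-u))\,dt$. Then $q\xi$ is coercive, with a constant independent of $u$, $v$ and $\Lambda$.
\end{lemma}

\begin{proof}
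It is enough to find $\varphi_0>0$, uniformly bounded, and a uniform $\delta>0$ such that
\begin{equation}\label{phi0}
(-\Delta-q\xi)\varphi_0\ge\delta a^+.
\end{equation}
Indeed, let $\chi\ge0$ be an $L\Z^N$-periodic solution of $-\Delta\chi=1-\kappa\sum_fb_f$, where the constant $\kappa$ makes the right-hand side have mean zero. Since $\xi\ge0$, we have $(-\Delta-q\xi)\chi\ge1-C_\e a^+$. Then $\varphi=\chi+C_\e\varphi_0/\delta$ has the required properties.

We use the identity, understood as a derivative where $u=v$,
\[
\xi-\frac{g(u)}u=v\,\frac{g(v)/v-g(u)/u}{v-u}.
\]
On $W$ we have $u,v\le\omega<s_0$, so $\xi\ge g(u)/u$ there. In the type 2 case $u,v\in[R+1,M_0]$ on the annuli, so $g(u)-\xi u$ has a positive lower bound on them. As $(-\Delta-q\xi)u=q(g(u)-\xi u)$, we can take $\varphi_0=u$.

Now let $u,v$ be regular. On the active switches, \eqref{gap} and $g''(s_0)<0$ give $\xi\le g'(s_0)-c\sqrt\e$, while $g(u)/u\ge g'(s_0)-C\e$. Therefore
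\begin{equation}\label{act}
g(u)-\xi u\ge c\sqrt\e\quad\text{on the active switches}.
\end{equation}
Let $\mathcal Q$ be the set of fuses and of inactive switches that are not erased. By regularity and the definition of $\eta_1$, there is a constant $C_0$, independent of $\rho$ and $\e$, such that
\begin{equation}\label{quiet}
u\le C_0\e,\qquad\lambda_k\xi\le1-\eta_1\quad\text{on }A_k,\ k\in\mathcal Q.
\end{equation}
Put $\tau=4C_0/\eta_1$ and $V=\mu a^-g(u)/u$, so that $(-\Delta+V)u=a^+g(u)$. Consider the linear equation
\[
(-\Delta+V)\psi=\tau\e\sum_{k\in\mathcal Q}\kappa_kb_k.
\]
Every site is within distance $2NL$ of an active switch, so $u\ge c\e$ on all the annuli by \eqref{Q}. The right-hand side is therefore at most $C_\e a^+g(u)$, and there is a solution with $0\le\psi\le C_\e u$. On $W$ we have $\psi\le C_\e\omega=o(\e)$. Hence $\psi\le\tau\e\sum_{k\in\mathcal Q}K_k1+o(\e)$ in $\Omega$. It follows that $\psi\le\tau\e(1+o(1))$ on the annuli of $\mathcal Q$, and $\psi=o(\e)$ on the active ones.

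Take $\varphi_0=u+\psi$. Since $\mu a^-\xi\ge V$,
\[
(-\Delta-q\xi)\varphi_0\ge a^+\bigl(g(u)-\xi u-\xi\psi\bigr)+\tau\e\sum_{k\in\mathcal Q}\kappa_kb_k.
\]
On an active switch the right-hand side is at least $c\sqrt\e\,a^+$, by \eqref{act}. For $k\in\mathcal Q$, by \eqref{quiet}, it is at least
\[
\e\kappa_kb_k\bigl(\tau-C_0-(1-\eta_1)\tau(1+o(1))\bigr)\ge C_0\e\kappa_kb_k.
\]
Elsewhere it vanishes. This proves \eqref{phi0}.
\end{proof}

The difference $w=v-u$ solves $-\Delta w=q\xi w$. By Lemmas~\ref{l:mp} and~\ref{l:coer}, there is at most one regular solution with a given code and at most one solution of type 2. Taking $v=u$ shows that these solutions are uniformly stable. In view of Lemmas~\ref{l:zero} and~\ref{l:reg}, only their existence remains to be proved.

\subsection{Existence}

We first construct a large upper solution. Let $\bar a$ be the mean of $a^-$. For $M$ large, let $\chi$ be the periodic solution of $-\Delta\chi=Ag(2M)(1-a^-/\bar a)$ with $\min\chi=0$. By $(g_\infty)$, $\chi\le M$ if $M$ is large enough, independently of $\mu$. If $\mu g(M)\ge Ag(2M)/\bar a$, the function $Z=M+\chi$ satisfies
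\begin{equation}\label{Z}
-\Delta Z+\mu a^-g(Z)\ge Ag(2M)\ge a^+g(Z).
\end{equation}

\smallskip\noindent\emph{Type 2.} The potential $w=\sum_fK_f(\lambda_fg(1))$ is non-negative and vanishes on $W$. On the fuses, $w\ge\lambda_fg(1)/2\ge1$. So $w$ is a weak lower solution. Taking $M\ge\|w\|_\infty$, we obtain a solution between $w$ and $Z$. It is of type 2 by Lemma~\ref{l:dich}.

\smallskip\noindent\emph{Type 1.} Let $\cS\in\Sigma(\Lambda)$ and let $\sigma$ be the corresponding admissible state. No active switch is erased. Let $C_1$ exceed all the numbers $H_k(\sigma)$ by at least $1$, and define
\[
(s_k^-,s_k^+)=\begin{cases}(s_0,\ s_0+\e^{1/4})&\text{for an active switch},\\(0,\ C_1\e)&\text{for an inactive switch},\\(0,\ \e y_1)&\text{for a fuse}.\end{cases}
\]
Put $w^-=\sum_kK_k(\lambda_kg(s_k^-))$. By \eqref{Z}, with $M\ge s_0+1$, there is a solution $0\le w^+\le Z$ of
\[
-\Delta w^++\mu a^-g(w^+)=\sum_k\lambda_k\kappa_kb_kg(s_k^+).
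\]
The representation of $w^+$ in $\Omega$ shows that $w^-\le w^+$. The charges of both functions satisfy the hypothesis of \eqref{field}.

On an active switch, \eqref{strict} gives
\[
w^-\ge s_0-\theta_i\e+\e(H_i(\sigma)-o(1))\ge s_0.
\]
So $w^-$ is a lower solution of \eqref{eq}. Next, $w^+\le s_k^+$ on every $A_k$. For a fuse this is \eqref{fuse}. For an inactive switch it follows from $g(C_1\e)=o(\e)$. For an active switch,
\[
w^+\le s_i^+-F(s_i^+)+C\e\le s_i^+,
\]
because $F(s_i^+)\ge c\sqrt\e$. So $w^+$ is an upper solution. Any solution between $w^-$ and $w^+$ is of type 1, has code $\cS$ and is regular. Theorem~\ref{model} is proved.\qed

\subsection{Completing the proof of Theorem~\ref{main}}

From now on $\rho$, $\e$ and $\mu>\mu^*$ are fixed.

\begin{proposition}\label{p:rob}
There is $\delta>0$ such that, for every list $\Lambda$ and every continuous function $b$ with $\|b\|_\infty<\delta$, the conclusions of Theorem~\ref{model} hold for the weight $q_\Lambda+b$, with $\delta_0$ replaced by $2\delta_0$ and $R+1$ by $R+\frac12$.
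\end{proposition}

\begin{proof}
We use the following compactness property. Let $\|b^j\|_\infty\to0$ and let $u^j$ be solutions for $q_{\Lambda^j}+b^j$. They are bounded by Lemma~\ref{l:ap}. After arbitrary translations in $L\Z^N$, and along a subsequence, the lists converge pointwise to a list $\Lambda$ and $u^j$ converges locally uniformly to a solution for $q_\Lambda$. The limit is stable if the $u^j$ are.

Hence, for small $\delta$, a solution $u$ for $q_\Lambda+b$ is within $\delta_0$, on each cube $Ln+[-2L,2L]^N$, of an unperturbed solution whose list agrees with $\Lambda$ at $n$ and at its neighbours. The type of this approximating solution is determined by the values of $u$ on the annuli $A_{i(n,t)}$. It is also determined by the values on the annuli $A_{i(n',t)}$, for any neighbour $n'$ of $n$. So the type does not depend on $n$. In type 1 there is, for each $n$, a unique tile $\cS_n$ with $u>s_0/2$ on $A_{i(n,\cS_n)}$. It belongs to $\Lambda_n$, and adjacent tiles match. This proves the trichotomy.

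By Harnack's inequality, the unperturbed solutions $u_\cS$ and $u^*$ have a uniform positive lower bound. For small $\delta$, Lemma~\ref{l:sh} applies to each of them and to the weight $q_\Lambda+b$. It gives uniformly stable solutions at distance $O(\delta)$, each of which is unique within a fixed distance $t_0$.

If $\delta$ is small, every stable perturbed solution with code $\cS$ is within $t_0$ of $u_\cS$. Otherwise the compactness property would produce two distinct stable unperturbed solutions with the same code. In the same way, every perturbed solution of type 2 is within $t_0$ of $u^*$, and every stable one of type 0 has norm less than $M_1$. The latter vanishes by Lemma~\ref{l:ap}.
\end{proof}

Choose a constant list with $\Sigma(\Lambda)$ conjugate to $\Sigma$. Let $\mathcal U$ consist of the weights $L^2(q_\Lambda+b)(Lx)$, where $b$ is $L\Z^N$-periodic and $\|b\|_\infty<\delta$; they change sign if $\delta$ is small. The change of variable preserves stability and the sup norm. By the choice of $\delta_0$, the three types correspond to $\|u\|_\infty<r$, $r<\|u\|_\infty<R$ and $\|u\|_\infty>R$. The solution $u^*$ is periodic because it is unique.

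Type 1 is a closed condition, so $Y$ is compact. The code defines a continuous equivariant map $\pi$. Its restriction to the closed set of stable solutions in $Y$ is a bijection onto $\Sigma(\Lambda)$, hence a conjugacy. Theorem~\ref{main} is proved.\qed

\section{Only subshifts of finite type occur}\label{s5}

We prove Theorem~\ref{converse}. The underlying idea, that shadowing forces finite type, is due to Walters \cite{Wa} for $\Z$-actions.

Let $\Phi$ be a conjugacy from a subshift $\Sigma$ onto the set of stable positive solutions. This set is compact and invariant, so its elements are uniformly bounded, bounded away from zero, and have bounded gradients. For each of them we may replace $\varphi$ by a solution of $-\Delta\varphi-qg'(u)\varphi=1$ lying between $0$ and the original function. Then $\nabla\varphi$ is uniformly bounded too.

Let $\cS$ be a configuration all of whose patterns on cubes of radius $n$ occur in $\Sigma$. We show that $\cS\in\Sigma$ if $n$ is large enough, independently of $\cS$. This means that $\Sigma$ is of finite type.

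For $j\in\Z^N$ choose $\cS^j\in\Sigma$ agreeing with $\cS$ on $j+[-n,n]^N$. Let $u_j=\Phi(\cS^j)$, with associated function $\varphi_j$. Fix a smooth compactly supported $\zeta\ge0$ with $\sum_j\zeta(\cdot-j)=1$. For an integer $k\ge1$ put $\zeta_j=k^{-N}\zeta((\cdot-j)/k)$. Then $\sum_j\zeta_j=1$ and $\sum_j(|\nabla\zeta_j|+|\Delta\zeta_j|)\le C/k$. Define
\[
v=\sum_j\zeta_ju_j,\qquad\varphi=\sum_j\zeta_j\varphi_j.
\]
For fixed $k$, the uniform continuity of $\Phi$ shows that $|v-u_j|\le\beta_n$ on $B(j,k)\cup\operatorname{supp}\zeta_j$, where $\beta_n\to0$ as $n\to\infty$. Consequently, for some $\beta_n'\to0$,
\[
|\Delta v+qg(v)|\le C/k+\beta_n',\qquad-\Delta\varphi-qg'(v)\varphi\ge1-C/k-\beta_n'.
\]
Take $k$ large and then $n$ large. Lemma~\ref{l:sh} gives a stable positive solution $u=\Phi(\cS')$, with $\cS'\in\Sigma$, which is as close as we wish to $u_j$ on $B(j,k)$, for all $j$. By the uniform continuity of $\Phi^{-1}$, $\cS'_j=\cS^j_j=\cS_j$ for all $j$. Hence $\cS=\cS'\in\Sigma$.\qed

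\section{Subharmonics, entropy and undecidability}\label{s6}

\subsection{Chaos without subharmonics}

In the setting of Theorem~\ref{main}, the number of stable positive $k\Z^N$-periodic solutions is one plus the number of $k\Z^N$-periodic points of $\Sigma$. For the full shift on $d$ symbols it is exactly $d^{k^N}+1$, for every $k$. At the other extreme we have the following.

\begin{corollary}\label{c:ap}
Let $N=2$. For a non-empty open set of periodic weights, the stable solutions in $Y$ form a compact invariant set of positive entropy, while no element of $Y$, stable or not, is invariant under a non-zero integer translation. In particular, $0$ and $u^*$ are the only stable $k\Z^2$-periodic solutions, for every $k$.
\end{corollary}

\begin{proof}
There is a non-empty $\Z^2$-subshift of finite type none of whose points has a non-zero period \cite{Be,Ro}. Apply Theorem~\ref{main} to its product with the full shift on two symbols. A period of $u\in Y$ would be a period of $\pi(u)$.
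\end{proof}

This is in contrast with $N=1$. There, for smooth data, Katok's theorem \cite{Ka} provides periodic points of the Poincar\'e map near any compact invariant set of positive entropy.

\subsection{The possible entropies}

A real number is \emph{right recursively enumerable} if it is the limit from above of a computable sequence of rationals. Hochman and Meyerovitch \cite{HM} proved that, for $N\ge2$, the entropies of non-empty $\Z^N$-subshifts of finite type are exactly the non-negative numbers of this kind. Adding a fixed point does not change the entropy, so Theorems~\ref{main} and~\ref{converse} give the following.

\begin{corollary}
Consider the periodic weights for which the stable positive solutions form a non-empty uniformly stable set conjugate to a subshift. The entropies of these sets are exactly the non-negative right recursively enumerable numbers. Each value is attained on an open set of weights, and some values are not computable.
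\end{corollary}

\subsection{Proof of Theorem~\ref{undec}}

Berger's theorem \cite{Be} states that no algorithm decides whether a given finite set of Wang tiles tiles the plane. We reduce this problem to ours, using the construction with $m=2$.

First let $N=2$. A list is then an arbitrary Boolean relation, at each vertex of $\Z^2$, among the bits carried by the four incident edges. Wires, bends, crossings, branchings, constants and logical gates are all relations of this kind. Given a set of Wang tiles, write its colours in binary. In a large $k\times k$ block, reserve some edges on each side for the bits of a colour, and lay out a Boolean circuit which forces the four colours to form a tile of the set. Force all unused edges to a fixed value. Repeating the block gives, algorithmically, a $k\Z^2$-periodic list $\Lambda$ such that $\Sigma(\Lambda)\ne\emptyset$ if and only if the given set tiles the plane. For $N\ge3$, use the same list on each plane parallel to the first two axes and prescribe a fixed colour on the remaining faces.

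Next, we have
\[
q_\Lambda(x)=q_0(x)+\sum_{n}\sum_{t\in\Lambda_n}B_t(x-Ln),
\]
where $q_0$ is $L\Z^N$-periodic and the $B_t$ are supported in $B(0,1/4)$. These finitely many continuous functions do not depend on $\Lambda$. Neither does the number $\delta$ of Proposition~\ref{p:rob}, which we take rational. Fix once and for all rational piecewise affine approximations of $q_0$ and the $B_t$, so accurate that the resulting weight is within $\delta/2$ of $q_\Lambda$ for every $\Lambda$. This is a finite amount of data.

Given $\Lambda$, we can now compute, by Fej\'er summation and rounding, a $kL\Z^N$-periodic trigonometric polynomial $P$ with rational coefficients such that $\|P-q_\Lambda\|_\infty<\delta$. Put $q(x)=(kL)^2P(kLx)$. By Proposition~\ref{p:rob}, the following are equivalent: $\Sigma(\Lambda)\ne\emptyset$; equation \eqref{eq} has at least two stable positive solutions; it has a solution with $r<\|u\|_\infty<R$. An algorithm for either of the last two questions would contradict Berger's theorem.\qed

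\appendix
\section{Combinatorial argument}\label{app}

We prove Proposition~\ref{p:net}. Put $\gamma(n)=G(0,n)$ for $n\in\Z^N\setminus\{0\}$. This function is invariant under permutations and sign changes of the coordinates.

\begin{lemma}\label{l:rate}
There is $\alpha>0$ such that $\gamma(ke_j)=e^{-\alpha k+o(k)}$ as $k\to\infty$, and $\gamma(n)\le Ce^{-\alpha|n|_\infty}$ for all $n\ne0$.
\end{lemma}

\begin{proof}
Let $n$, $n'$ and $n+n'$ be non-zero. On $\partial B(n,1/8)$, Harnack's inequality gives $G(\cdot,n+n')\ge c\gamma(n')$, while $G(\cdot,n)\le C$. By the maximum principle, $G(\cdot,n+n')\ge c\gamma(n')G(\cdot,n)$ outside that ball, with a new constant $c$. Thus
\[
\gamma(n+n')\ge c\gamma(n)\gamma(n').
\]
Fekete's lemma gives $\alpha$ with $\gamma(ke_1)=e^{-\alpha k+o(k)}$ and $c\gamma(ke_1)\le e^{-\alpha k}$, and $\alpha>0$ by \eqref{decay}. For general $n$ we may assume $|n|_\infty=n_1$. With $n'=(n_1,-n_2,\dots,-n_N)$ we obtain $c\gamma(n)^2\le\gamma(2n_1e_1)\le c^{-1}e^{-2\alpha n_1}$.
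\end{proof}

\noindent\emph{Step 1: the nodes.} Let $L$ be a large multiple of $10N$ and put $D_j=L/2-jL/(10N)$ for $j=1,\dots,N$. The \emph{vertex nodes} are the points $Ln$. The \emph{edge nodes} are the points $Ln+D_je_j$. Such an edge node is \emph{adjacent} to $Ln$ and to $L(n+e_j)$.

The distances from a vertex node to its $2N$ adjacent nodes lie in $[0.4L,0.6L]$ and differ pairwise by at least $L/(10N)$. In the sup norm, a vertex node is at distance at least $L$ from every non-adjacent node, and two edge nodes are at distance at least $0.4L$.

Let $\gamma_1,\dots,\gamma_{2N}$ be the values of $G$ between a vertex node and its adjacent nodes, and let $\gamma_*=e^{-0.6\alpha L+o(L)}$ be the smallest. By Lemma~\ref{l:rate}, the ratio of any two of them is exponentially large or small. So, for $L$ large, the numbers
\[
E(t)=\sum_\nu\gamma_\nu t_\nu,\qquad t\in\{0,1,\dots,m\}^{2N},
\]
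differ pairwise by at least $\gamma_*/2$.

\smallskip\noindent\emph{Step 2: the switches.} Put $B=e^{0.3\alpha L}$. To each switch we assign a charge $c_i$, a target $E_i$ and a tolerance $\tau_i$.
\begin{itemize}
\item The vertex node $Ln$ has one switch $i=i(n,t)$ for each tile $t$, with $c_i=B$, $E_i=E(t)$ and $\tau_i=\gamma_*/8$.
\item An edge node has one switch for each colour $d\in\{1,\dots,m\}$, with $c_i=d$, $E_i=B(\gamma'+\gamma'')$ and $\tau_i=B\gamma_*/8$. Here $\gamma',\gamma''$ are the values of $G$ between this node and its two adjacent nodes.
\end{itemize}
Set $\theta_i=E_i-2\tau_i>0$ and $\eta=\gamma_*/8\le\tau_i$.

For the moment, place all switches at their nodes and consider a state with at most one active switch per node. Let $E$ be the field produced at the node of $i$ by the adjacent nodes. We say that $i$ is \emph{matched} in the following cases: for a vertex switch, all the adjacent nodes are active with the colours of its tile; for an edge switch, both adjacent nodes are active. By Step 1,
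\begin{equation}\label{match}
E=E_i\ \text{ if $i$ is matched},\qquad|E-E_i|\ge4\tau_i\ \text{ otherwise}.
\end{equation}
By Lemma~\ref{l:rate}, the remaining nodes contribute at most $CBe^{-\alpha L}=Ce^{-0.7\alpha L}$ at a vertex node. At an edge node they contribute at most $Cme^{-0.4\alpha L}+CBe^{-\alpha L}$, whereas $B\gamma_*=e^{-0.3\alpha L+o(L)}$. We fix $L$ so large that in both cases the contribution is less than $\tau_i/2$.

\smallskip\noindent\emph{Step 3: the fuses.} Put a fuse at each node $P$. Move the switches of this node along distinct rays from $P$, periodically, to points $x_i$ such that
\[
c_i\,G(P,x_i)=\Theta-E_i-2\tau_i.
\]
This is possible for large $\Theta$, and $x_i\to P$ as $\Theta\to\infty$. We fix $\Theta>\eta$ so large that three conditions hold:
\begin{itemize}
\item all the switches are within distance less than $1/8$ of their nodes;
\item $2\min_i(\Theta-E_i-2\tau_i)>\Theta+\eta$;
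\item for every state with at most one active switch per node, the field from the other nodes, at $P$ or at $x_i$, changes by less than $\tau_i/2$ under the displacement.
\end{itemize}
The last condition can be met by the continuity of $G$ and \eqref{decay}.

\smallskip\noindent\emph{Step 4: the admissible states.} Let $\sigma$ be admissible. By the second condition, each node has at most one active switch. If $i$ is active and $f$ is the fuse of its node, then
\[
\bigl|H_i(\sigma)-\theta_i-2\tau_i-(E-E_i)\bigr|<\tau_i,\qquad
\bigl|H_f(\sigma)-\Theta+2\tau_i-(E-E_i)\bigr|<\tau_i.
\]
If $i$ were not matched, \eqref{match} would give $H_i(\sigma)<\theta_i-\eta$ or $H_f(\sigma)>\Theta+\eta$. So every active switch is matched, and the same two inequalities give \eqref{strict} at its node.

The graph of the nodes is connected. Hence, if $\sigma\ne0$, every node is active. The active vertex switches then form a tiling, and the tiling determines the active edge switches. Conversely, the state defined by a tiling has exactly one active switch at each node, and all of these are matched. It satisfies \eqref{strict}, so it is admissible.\qed

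\end{document}
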